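# Optimal scaling of the number of squeezed modes in a single-pass pulsed source

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pulse of squeezed light can carry many spectral modes, but the squeezing per mode falls as their number grows. Here we determine this trade-off for a single-pass type-0 waveguide, at any gain and to within a factor of six. A waveguide of nonlinear efficiency $\eta$ and group-delay dispersion $b$, pumped with energy $E$, yields at most $2.1\,\eta E/[\sqrt{|b|}\min(r^2,r^{3/2})]$ modes with squeezing parameter $r$, whatever the pump shape and the poling. A flat-top pump asymptotically reaches the same expression with the constant 0.36. For representative lithium niobate parameters, it generates over 1000 reconfigurable modes per pulse, each squeezed by 10 dB before loss, with 8 mW of pump at 156 MHz. The results are analytical, and no experiment is reported.

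## I. Introduction

Continuous-variable quantum networks are built from squeezed modes, so their size and quality depend on how many modes a source delivers and how strongly each is squeezed [1,2]. Kouadou *et al.* [3] measured 21 spectral modes from a waveguide pumped at 156 MHz, with squeezing from 0.47 dB down to 0.08 dB. They noted that mode number and squeezing level compete, without quantifying the competition.

Later experiments reached 21 modes with up to 2.5 dB at telecom wavelengths [4], more than 400 modes inferred from photon counting [5], and about 60 modes near 7 dB read out by parametric amplification [6], as well as a 60-node spectral cluster state [7].

On the theory side, the modes of a given source can be computed numerically at high gain [8,9], and pump spectra have been optimized numerically to flatten the squeezing distribution [10]. Long pumps are known to give a mode number close to the time–bandwidth product [11], estimated at $2\times10^5$ for nanosecond pulses in chirped crystals [12]. Limits set by loss, saturation and phase noise are collected in Ref. [13]. These works do not say how many modes the best possible pump and poling can produce from a given energy, and we know of no earlier bound of that kind valid at high gain.

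Here we prove such a bound, with all orders of the interaction included. We then show that a flat-top pump has the same scaling, and give explicit local oscillator (LO) shapes with a guarantee at finite pulse length. In the low-gain, band-limited regime of Ref. [3], the upper and lower bounds are less than 25% apart.

## II. Results

**Model of the source.** We use the standard model of degenerate down-conversion in one spatial mode, with an undepleted pump [8] and second-order signal dispersion. With the position $z\in[0,1]$ in units of the waveguide length,

$$
\partial_z\hat a=iD\hat a+\kappa(z,t)\,\hat a^\dagger,\qquad D=-\tfrac b2\,\partial_t^2,\qquad \int|\kappa(z,t)|^2dt\le\eta E. \tag{1}
$$

Here $[\hat a(t),\hat a^\dagger(t')]=\delta(t-t')$ and the input is vacuum. The total group-delay dispersion is $b\ne0$, and complex conjugation lets us take $b>0$.

The coupling is $\kappa=\sqrt\eta\,\chi(z)A(z,t)$, where $|A|^2$ is the pump power and $|\chi|\le1$ describes the poling and phase mismatch. A phase-matched continuous pump of power $P$ thus gives the squeezing parameter $\sqrt{\eta P}$. Our upper bounds hold for every bounded $\kappa$ obeying Eq. (1), which covers any pump shape, walk-off, pump dispersion and aperiodic poling. They involve the dimensionless energy

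$$X=\eta E/\sqrt b .$$

An LO of shape $f$ measures $\hat q[f]=\int(\bar f\hat a+f\hat a^\dagger)\,dt$. Its variance relative to shot noise is $v(f)=\langle\hat q[f]^2\rangle/\|f\|^2$. A *squeezed space of level $r$* is a real linear space of LO shapes on which $v(f)\le e^{-2r}$. One unit of $r$ is 8.69 dB.

**Limit on the number of squeezed modes.** *Let $f_1,\dots,f_N$ be orthonormal modes with mean squeezing $r=-\frac1{2N}\sum_j\ln v(f_j)>0$. Then, for every integer $k\ge1$,*

$$
N\le\frac{7X}{4\,k^{3/2}\ln\cosh^2(r/k)} . \tag{2}
$$

The modes need not be supermodes, and the peak pump power does not enter. The bound also holds with uniform signal loss inside or after the waveguide.

A limited LO spectrum gives a second bound, which is stronger at low gain. *In the lossless model, a squeezed space of level $r$ whose spectra lie in the band $|\Omega|\le\pi B$, of width $B$ in hertz, has dimension*

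$$
N\le\eta EB\Big(\coth^2r+\frac4\pi\coth r\Big)+2.24\,X . \tag{3}
$$

The interaction itself is not restricted to this band.

**Squeezing from a flat-top pump.** Choose a gain $R>0$ and a bandwidth $B$, and define

$$
x=\frac{\pi^2bB^2}{4},\qquad \sinh s=R\,\frac{\sinh\sqrt{R^2-x^2}}{\sqrt{R^2-x^2}} . \tag{4}
$$

We require $x^2<R^2+\pi^2/4$, and the square root may be imaginary. Take a uniformly poled, slightly detuned waveguide, with a pump that is nearly flat on a window of duration $T$:

$$
\kappa=Re^{2ixz}(\rho_0+\rho_1),\qquad 0\le\rho_0\le1,\qquad \rho_0=1\ \text{ for }|t|\le T/2,\qquad|\rho_1|\le\epsilon<\tfrac12 . \tag{5}
$$

Both $\rho_0$ and $\rho_1$ may depend on $z$ and $t$.

*For any $G>0$ with $n=BT-2G\ge1$, the band $|\Omega|\le\pi B$ contains a squeezed space of level $r$, spanned by $N$ orthonormal modes, with*

$$
N\ge\lfloor n\rfloor-\frac2{\pi^2}\ln(50n+25)\ln\frac5{\epsilon^2(1-\epsilon^2)}-7, \tag{6}
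$$

$$
e^{-r}\le e^{-s}\Big[1+\big(e^{(2+\epsilon)R}-1\big)\Big(\epsilon+\frac{3x}{\pi G}\Big)\Big]. \tag{7}
$$

The LO shapes are prolate spheroidal functions passed through one fixed spectral filter, given in Methods. The parameter $G$ counts the modes given up at each edge of the pulse.

**The trade-off law.** Let $N_{\max}$ be the largest number of orthonormal modes with $v\le e^{-2r}$ over all pumps of energy at most $E$ and all polings. *For every $r>0$,*

$$
N_{\max}\le\frac{2.1\,X}{\min(r^2,r^{3/2})},\qquad
\liminf_{E\to\infty}\frac{N_{\max}}X\ge\frac{0.36}{\min(r^2,r^{3/2})} . \tag{8}
$$

The second inequality holds for any fixed pump walk-off and pump dispersion. Hence, for long pulses, no shaping of the pump or poling can outperform the flat-top design by a factor of six. The exponent changes at high gain because the gain itself widens the phase-matching band.

At fixed LO bandwidth with $x<\pi/2$, the flat-top pump asymptotically gives $N/(\eta EB)\ge\sin^2x/(x^2r^2)$. For a source like that of Ref. [3] we take $B=19$ THz (40 nm at 795 nm) and $b=280$ fs². At $r=0.1$, the optimal asymptotic value of $N/(\eta EB)$ then lies between 97 and 121. As $r\to0$, the two bounds differ by about 2%.

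**A thousand reconfigurable modes per pulse.** Table I evaluates the bounds for two waveguides. The dispersion values are assumed, and are typical of the bulk materials.

| Waveguide | $B$ (THz) | $T$ (ps) | $R$ | Modes | Squeezing (dB) | Sufficient $E$ (pJ) | Necessary $E$ (pJ) |
|---|---|---|---|---|---|---|---|
| KTP, 1 mm | 19 | 60 | 0.10 | 1015 | 0.84 | – | – |
| LiNbO₃, 45 mm | 6 | 190 | 0.37 | 1015 | 3.0 | 4.2 | 0.56 |
| LiNbO₃, 45 mm | 6 | 190 | 0.75 | 1015 | 6.0 | 17.2 | 2.1 |
| LiNbO₃, 45 mm | 6 | 190 | 1.30 | 1015 | 10.0 | 52 | 5.3 |

*Table I. Guaranteed mode number and squeezing of every mode before loss, from Eqs. (6) and (7) with $G=40$ and $\epsilon=4\times10^{-4}$. The last column is the energy that any pump needs, from Eq. (2). For KTP, $b=280$ fs². For LiNbO₃, $b=4500$ fs² and $\eta=8$ W⁻¹, just below the 8.2 W⁻¹ measured in Ref. [14].*

The first row uses the LO bandwidth, the poled length and roughly the parametric gain (20%) of Ref. [3]. At 60% overall detection efficiency, each of its 1015 modes would show more squeezing than the best of the 21 modes reported there. It needs $\eta E=0.74$ ps. We give no energy because Ref. [3] does not report $\eta$.

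The last row takes about 8 mW of average pump power at 156 MHz. A 12% output loss, equal to the total effective loss in Ref. [14], leaves 6.8 dB in every mode.

Because a whole real space is squeezed, any graph can be selected by shaping the LO, through the usual linear-optics construction [15]. Let $\Gamma$ be a real symmetric adjacency matrix and $f=(f_1,\dots,f_N)$ an orthonormal basis of the squeezed space. The modes $g=(i-\Gamma)^{-1}(1+\Gamma^2)^{1/2}f$ are orthonormal. Their nullifiers have LO shapes $(i-\Gamma)g=(1+\Gamma^2)^{1/2}f$, which lie in the squeezed space. Every nullifier therefore has $v\le e^{-2r}$.

## III. Discussion

The trade-off noted in Ref. [3] is governed by the single number $X=\eta E/\sqrt b$. The pump energy needed per mode scales as $\sqrt b\,\min(r^2,r^{3/2})/\eta$, which provides a benchmark for single-pass type-0 sources. For $N=1$, Eq. (8) also shows that the squeezing parameter grows at most as $E^{2/3}$, however short the pump pulse.

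That long pulses carry about $BT$ modes was known [11,12]. What is new is that this strategy is optimal in energy, up to a constant and at every gain, together with a guarantee at finite $T$. The counts in Table I exceed those measured in Refs. [3–7], but they are predictions of the model and do not constitute an experimental record. Testing them requires an LO shaper with over a thousand resolution elements. It must also correct the dispersive rotation of the squeezing axis, as Ref. [16] does for continuous light.

We have not found the exact constant in Eq. (8). The model excludes cavities, pump depletion, higher-order signal dispersion and dispersion that varies along the device. Equation (8) identifies these as the ingredients with which the limit might be exceeded.

## IV. Methods

The proofs adapt several known tools: the reduction of a Fredholm determinant to a transfer matrix [17], a half-derivative factorization like the one used for integrable equations [18], dispersive bounds in Schatten norms [19], and Birman–Schwinger counting. The theorems of Weyl, Lidskii and Horn are in Ref. [20]. We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

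**Reduction to finitely many modes.** Setting $\hat a=e^{izD}\hat c$ gives $\partial_z\hat c=K\hat c^\dagger$, where

$$K(z)=e^{-izD}\kappa(z,\cdot)\,e^{-izD}$$

is bounded and symmetric. This change of picture preserves orthonormality and spectral support. Let $\Pi$ be the projector on the LO band.

Choose a real orthonormal basis whose elements lie either inside or outside the band, such that the finitely many LO shapes under study are spanned by its first elements. Compress $K$ to the first $d$ elements. The compressions are symmetric, uniformly bounded and strongly convergent. By the Dyson series, the covariances of the chosen quadratures converge as $d\to\infty$.

Compression cannot increase any of the Hilbert–Schmidt norms estimated below, and Eqs. (2) and (3) are continuous in $r$. It therefore suffices to prove them for $d\times d$ matrices.

The solution is $\hat c(z)=\bar W\hat c(0)+U\hat c^\dagger(0)$, where

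$$
U'=KW,\qquad W'=\bar KU,\qquad U(0)=0,\qquad W(0)=1 .
$$

The Bloch–Messiah decomposition gives supermodes $o_j$ with parameters $r_1\ge\dots\ge r_d\ge0$, and

$$
|\det W(1)|=\prod_j\cosh r_j,\qquad Z\equiv U(1)W(1)^{-1}=\sum_j\tanh r_j\;o_jo_j^T . \tag{9}
$$

**Dispersive estimates.** For any integrable scalar function $\varphi$,

$$
\Big\|\int_0^1\varphi K\,dz\Big\|_2^2\le c\iint\frac{|\varphi(z)\varphi(z')|}{\sqrt{|z-z'|}}\,dz\,dz',\qquad c=\frac X{2\sqrt\pi}. \tag{10}
$$

To see this, write the frequency kernel of the uncompressed $K$ in terms of the difference $\omega$ and the mean $\Omega$ of its two arguments. It equals $\tilde\kappa(z,\omega)e^{-izb(\Omega^2+\omega^2/4)}/2\pi$, where $\tilde\kappa$ is the Fourier transform of $\kappa$ in $t$. Expand the squared norm with a cutoff $e^{-\lambda\Omega^2}$. The integral over $\Omega$ has modulus at most $\sqrt{\pi/(b|z-z'|)}$. The integral over $\omega$ is at most $2\pi\eta E$, by the Cauchy–Schwarz and Parseval relations. Monotone convergence as $\lambda\to0$ gives Eq. (10).

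Taking $\varphi=1$ bounds the first-order amplitude $Y=\int_0^1K\,dz$:

$$
\|Y\|_2^2\le\tfrac83c<0.753\,X . \tag{11}
$$

On $L^2([0,1];\mathbb C^d)$, let $(Vu)(z)=\int_0^zu$. Then $V=H^2$, where $H$ has the kernel $h(z-z')$, with $h(z)=(\pi z)^{-1/2}$ for $z>0$ and $h=0$ otherwise. Define

$$S_1=HKH^T,\qquad S_2=H^T\bar KH .$$

The kernel of $S_2$ at $(z_1,z_2)$ is $\int h(z-z_1)h(z-z_2)\bar K(z)\,dz$. Applying Eq. (10) and integrating over $z_1$ and $z_2$ gives

$$
\|S_2\|_2^2\le c\iint\frac{Q(z,z')^2}{\sqrt{|z-z'|}}\,dz\,dz',
$$

where, for $z'<z$,

$$Q(z,z')=\int_0^1h(z-z_1)h(z'-z_1)\,dz_1=\frac2\pi\operatorname{artanh}\sqrt{z'/z}.$$

With $z'=z\tanh^2u$, the double integral becomes

$$
\frac{32}{3\pi^2}\int_0^\infty\frac{u^2\tanh u}{\cosh u}\,du=\frac{128\,\gamma}{3\pi^2},
$$

where $\gamma=0.91596\ldots$ is Catalan's constant. The reflection $z\to1-z$ gives the same bound for $S_1$. Therefore

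$$
\|S_1\|_2^2,\ \|S_2\|_2^2\le1.118\,X . \tag{12}
$$

**Bound on the total squeezing.** The operator $M=V^T\bar KVK$ is trace class, being a product of two Hilbert–Schmidt operators. Let $\iota$ embed $\mathbb C^d$ as the constant functions, so that $V+V^T=\iota\iota^T$. Then $M=\iota\iota^T\bar KVK-M_0$, with $M_0=V\bar KVK$.

The Volterra operator $M_0$ is trace class and has no nonzero eigenvalue, so $\det(1-M_0)=1$. Since $W=(1-M_0)^{-1}\iota$ and $U=VKW$,

$$
\det(1+M)=\det\big(1+\iota^T\bar KVKW\big)=\det\Big(1+\int_0^1\bar KU\,dz\Big)=\det W(1). \tag{13}
$$

Let $\mu_l$ be the nonzero eigenvalues of $M$. They are also those of $S_2S_1$, by a cyclic permutation of the factors. The theorems of Weyl and Lidskii give

$$
\sum_l|\mu_l|\le\|S_1\|_2\|S_2\|_2,\qquad
2\operatorname{Re}\sum_l\mu_l=2\operatorname{Re}\iint_{z'<z}\operatorname{tr}\bar K(z)K(z')=\|Y\|_2^2 .
$$

Next, every complex $\mu$ satisfies

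$$\ln|1+\mu|\le p\equiv\tfrac13\big(\operatorname{Re}\mu+2|\mu|\big).$$

Indeed, $p\le|\mu|\le3p$, and $|1+\mu|^2=1+6p-4|\mu|+|\mu|^2$ is convex in $|\mu|$. Hence $|1+\mu|\le\max(1+p,|1-3p|)$, which is at most $1+p+p^2/2\le e^p$.

Write $\ell(r)=\ln\cosh^2r$. Equations (9) and (11)–(13) yield

$$
\sum_j\ell(r_j)=2\sum_l\ln|1+\mu_l|\le\tfrac13\|Y\|_2^2+\tfrac43\|S_1\|_2\|S_2\|_2\le\tfrac74X . \tag{14}
$$

No expansion in the gain has been made.

**From total squeezing to the mode number.** The output covariance matrix has eigenvalues $e^{\pm2r_j}$. Hadamard's inequality and eigenvalue interlacing give $\prod_jv(f_j)\ge\prod_{j\le N}e^{-2r_j}$, that is, $Nr\le\sum_{j\le N}r_j$.

Cut the waveguide into $k$ equal sections, and let $r_j^{(i)}$ be the squeezing parameters of section $i$ alone. Rescaling a section to unit length replaces $c$ by $c\,k^{-3/2}$ in Eq. (10). Equation (14) then gives $\sum_j\ell(r_j^{(i)})\le\frac74Xk^{-3/2}$.

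The real transfer matrix of the waveguide is the product of those of the sections, whose singular values are $e^{\pm r_j^{(i)}}$. By Horn's inequality, the product of the $N$ largest singular values is submultiplicative, so $Nr\le\sum_i\sum_{j\le N}r_j^{(i)}$. Since $\ell$ is convex and increasing,

$$
kN\,\ell(r/k)\le\sum_i\sum_{j\le N}\ell\big(r_j^{(i)}\big)\le\tfrac74Xk^{-1/2}.
$$

This is Eq. (2).

With uniform loss, each variance is the same convex combination of 1 and of the lossless variances generated by the sections $[z,1]$. Each such section obeys Eq. (2). Concavity of the logarithm then gives Eq. (2) for the lossy source.

For the first inequality of Eq. (8), take $k=\max(1,\lfloor r\rfloor)$. The ratio $\ell(u)/u^2$ decreases, so $\ell(u)\ge0.86\,u^2$ on $[0,1]$. On $[1,2]$, convexity gives $\ell(u)\ge0.867+1.523(u-1)\ge0.84\,u^{3/2}$, where the last step need only be checked at the endpoints. Finally, $7/(4\times0.84)<2.1$.

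**Finite LO bandwidth.** Put $\tau=\tanh r$ and $\psi(u)=(1+u)/(1-u)$. A unit vector $f=\sum_j(\alpha_j+i\beta_j)o_j$, with real $\alpha_j$ and $\beta_j$, has

$$
v(f)=\sum_j\big[\alpha_j^2\,\psi(\tanh r_j)+\beta_j^2\,\psi(-\tanh r_j)\big]\ge\psi\big(\operatorname{Re}\langle f,Z\bar f\rangle\big),
$$

by convexity of $\psi$. On the squeezed space we therefore have $\operatorname{Re}\langle f,\Pi Z\Pi\bar f\rangle\le-\tau\|f\|^2$.

The eigenvalues of this real quadratic form are plus and minus the singular values of the symmetric matrix $\Pi Z\Pi$. By the min–max principle, there is an $N$-dimensional complex space of vectors $\xi=\Pi\xi$ with $\|\Pi Z\xi\|\ge\tau\|\xi\|$.

For each such $\xi$, set $u=UW(1)^{-1}\xi$ and $w=WW(1)^{-1}\xi$. These satisfy $u=VKw$, $w=\iota\xi-V^T\bar Ku$ and $u(1)=Z\xi$. In terms of $u_1=HKw$, $w_1=H^T\bar Ku$ and $C=HK\iota\Pi$, the same relations read

$$
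\begin{pmatrix}\Pi Z\xi\\ \sqrt\tau\,u_1\\ \sqrt\tau\,w_1\end{pmatrix}
=\begin{pmatrix}\Pi Y\Pi/\tau&-C^T/\sqrt\tau&0\\ C/\sqrt\tau&-S_1&0\\0&0&S_2\end{pmatrix}
\begin{pmatrix}\tau\xi\\ \sqrt\tau\,w_1\\ \sqrt\tau\,u_1\end{pmatrix}.
$$

This block operator does not decrease norms on an $N$-dimensional space, so its squared Hilbert–Schmidt norm is at least $N$:

$$
N\le\frac{\|\Pi Y\Pi\|_2^2}{\tau^2}+\frac{2\|C\|_2^2}{\tau}+\|S_1\|_2^2+\|S_2\|_2^2 .
$$

The time kernel of $\Pi$ equals $B$ on the diagonal, so $\|K(z)\Pi\|_2^2\le\eta EB$. The triangle inequality gives

$$
\|\Pi Y\Pi\|_2^2\le\eta EB,\qquad \|C\|_2^2\le\eta EB\int_0^1\Big(\int_0^zh\Big)^2dz=\frac2\pi\,\eta EB .
$$

Together with Eq. (12), this proves Eq. (3).

**LO shapes for the flat-top pump.** By Eq. (1), $\hat q[f(z)]$ is independent of $z$ when $f'=iDf-\kappa\bar f$. The output variance of the LO shape $f(1)$ is therefore $\|f(0)\|^2/\|f(1)\|^2$. Removing a phase $e^{ixz}$ from $f$, and writing $\rho=\rho_0+\rho_1$, we obtain

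$$
f'=i(D-x)f-R\rho\bar f . \tag{15}
$$

Inside the band, $D-x$ multiplies the spectrum by $y=b\Omega^2/2-x\in[-x,x]$.

We first solve the case $\rho=1$. Let $m(z,y)$ obey $m'=iym-R\bar m$ with $m(0,y)=e^{i\theta(y)}$. Set $\zeta^2=R^2-y^2$, $c_0=\cosh\zeta$ and $s_0=\sinh\zeta/\zeta$. Then

$$
m(1,y)=\alpha e^{i\theta}-Rs_0e^{-i\theta},\qquad\alpha=c_0+iys_0,\qquad|\alpha|^2=1+R^2s_0^2 .
$$

Both $c_0$ and $s_0$ are positive, because $\zeta^2>-\pi^2/4$. We choose $\theta=(\pi-\arg\alpha)/2$. This gives $|m(1,y)|=|\alpha|+Rs_0\ge e^s$, since $s_0$ increases with $\zeta^2$.

Differentiation gives

$$
\frac{d\arg\alpha}{dy}=1-\frac{R^2}{|\alpha|^2}\,\frac{c_0(c_0-s_0)}{\zeta^2}.
$$

The last fraction is nonnegative. It is also at most $s_0^2$, since the difference is $(c_0s_0-1)/\zeta^2\ge0$. Thus $|d\theta/dy|\le1/2$, and Grönwall's inequality gives

$$
|m(z,y)|\le e^{Rz},\qquad|\partial_ym(z,y)|\le(\tfrac12+z)\,e^{Rz}.
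$$

Let $F_z$ be the spectral filter $m(z,y(\Omega))$, extended outside the band by its edge value. It is even in $\Omega$, and its Lipschitz constant is at most $\frac32\pi bB\,e^{Rz}$. For every real band-limited function $\phi$, the function $F_z\phi$ solves Eq. (15) with $\rho=1$.

We take $\phi$ in the real span of the prolate spheroidal functions whose energy fraction in $J'=\{|t|\le T/2-G/B\}$ is at least $1-\epsilon^2$. The time–bandwidth product of $J'$ is $n$. Two published results count these functions:

- At least $\lfloor n\rfloor$ prolate eigenvalues are $\ge1/2$ [21].
- For $0<\lambda<1/2$, at most $\frac2{\pi^2}\ln(50n+25)\ln\frac5{\lambda(1-\lambda)}+7$ eigenvalues lie in $(\lambda,1-\lambda)$ [22].

Setting $\lambda=\epsilon^2$ gives Eq. (6). The LO shapes are $F_1\phi$. Their scalar products are real, because $|m|^2$ is even in $\Omega$. Real Gram–Schmidt orthogonalization therefore produces $N$ orthonormal modes.

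**Effect of the pulse edges.** Let $J^c=\{|t|>T/2\}$ and $L=1_{J^c}F_z1_{J'}$. We have $tL=Lt+1_{J^c}[t,F_z]1_{J'}$, and the norm of the commutator is the Lipschitz constant of the filter. Hence

$$
\frac T2\|L\|\le\Big(\frac T2-\frac GB\Big)\|L\|+\frac32\pi bB\,e^{Rz},\qquad\text{so}\qquad\|L\|\le\frac{6x}{\pi G}\,e^{Rz}.
$$

The part of $\phi$ outside $J'$ has norm at most $\epsilon\|\phi\|$, and $|\rho_1|\le\epsilon$. Therefore

$$
\|(1-\rho)\overline{F_z\phi}\|\le2e^{Rz}\Big(\epsilon+\frac{3x}{\pi G}\Big)\|\phi\| .
$$

Let $f$ solve Eq. (15) with $f(1)=F_1\phi$. The difference $f-F_z\phi$ vanishes at $z=1$ and obeys Eq. (15) with the source term $R(1-\rho)\overline{F_z\phi}$. Propagation over a distance $z$ multiplies norms by at most $e^{(1+\epsilon)Rz}$. Integrating the source gives

$$
\|f(0)-F_0\phi\|\le\big(e^{(2+\epsilon)R}-1\big)\Big(\epsilon+\frac{3x}{\pi G}\Big)\|\phi\| .
$$

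Since $\|F_0\phi\|=\|\phi\|$ and $\|F_1\phi\|\ge e^s\|\phi\|$, Eq. (7) follows.

**Pump pulse and constants.** Let the pump have total walk-off $\delta$ and group-delay dispersion $b_p$. Launch a rectangle of power $R^2/\eta$ and duration $T_p=T+|\delta|+2a\sigma$, with its amplitude convolved with a normalized Gaussian of standard deviation $\sigma$. Its energy obeys $\eta E\le R^2T_p$.

With suitable timing, the undispersed envelope stays within $\operatorname{erfc}(a/\sqrt2)$ of 1 on the window for all $z$. Dispersion changes it by at most

$$
\int\frac{|b_p|\omega^2}2\,\frac2{|\omega|}\,e^{-\sigma^2\omega^2/2}\,\frac{d\omega}{2\pi}=\frac{|b_p|}{\pi\sigma^2}.
$$

Equation (5) thus holds whenever $\epsilon\ge\operatorname{erfc}(a/\sqrt2)+|b_p|/(\pi\sigma^2)$.

Now fix $r<s$. Choose $\epsilon$ small and $G$, $a$, $\sigma$ large, so that Eq. (7) reaches the level $r$, and let $T\to\infty$. Equation (6) gives

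$$
\liminf\frac N{\eta E}\ge\frac B{R^2},\qquad\text{that is,}\qquad\liminf\frac NX\ge\frac{2\sqrt x}{\pi R^2}.
$$

Two lower bounds on $s$ complete the proof of Eq. (8).

- For $x<\pi/2$, the product formula for $\sinh$ gives $\sinh s\ge(\sin x/x)\sinh R$, so $s\ge R\sin x/x$. This yields the fixed-bandwidth rate $\sin^2x/(x^2r^2)$ quoted in Results. With $x=5/6$ it gives $\liminf N/X\ge0.458/r^2$.
- For $R>x$, Eq. (4) gives $s\ge\sqrt{R^2-x^2}$. With $x=r/\sqrt3$ and $R$ decreasing to $2r/\sqrt3$, we obtain $\liminf N/X\ge0.362/r^{3/2}$.

Table I uses $a=4$. For KTP we take $|\delta|=2$ ps, $|b_p|=0.002$ ps² and $\sigma=1.5$ ps, so that $T_p=74$ ps and $x<0.25$. For LiNbO₃ we take $|\delta|=14$ ps, $|b_p|=0.02$ ps² and $\sigma=5$ ps, so that $T_p=244$ ps and $x<0.40$.

In all rows $n=1060$, and Eq. (6) gives $N>1014.9$. Row by row, $e^{-s}$ is below 0.9058, 0.6972, 0.4802 and 0.2783. The bracket in Eq. (7) is below 1.0015, 1.0110, 1.0347 and 1.1241. The necessary energies follow from Eq. (2) with $k=1$.
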